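# Anytime-Valid Mean Estimation under Infinite Variance without the Iterated Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence sequence covers an unknown mean at all sample sizes simultaneously. Under a variance bound, this guarantee is known to cost an iterated logarithm. When only a central moment of order $p\in(1,2)$ is bounded, the best existing confidence sequences have radius of order $\{(\log(1/\delta)+\log\log n)/n\}^{1-1/p}$ at error probability $\delta$, and it has been open whether the $\log\log n$ term is needed. In this paper, we settle this question, including the constants. For i.i.d. data the term is not needed: one confidence sequence attains the fixed-sample minimax radius at all sample sizes, with the sharp leading constant $\kappa_p=p^{1/2}(2-p)^{1/p-1/2}$ as $\delta\to0$. For independent but non-identically distributed data the term is needed, and the optimal radius is asymptotically $\kappa_p(\log\log n/n)^{1-1/p}$. In addition, for general moment conditions between the first and second moments, we characterize all attainable radii up to universal constants by a blockwise integral test. As an application, we determine the sample complexity of best-arm identification under a $p$-th moment bound, up to a factor depending only on $p$.

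## 1 Introduction

In online experiments and bandit problems, data are inspected as they arrive, and the sample size depends on what has been seen. Confidence sequences keep their coverage under such monitoring. Examples include the construction of Darling and Robbins (1967), the mixture and stitched boundaries of Howard et al. (2021), and the Catoni-style sequences of Wang and Ramdas (2023). Under a variance bound, their radius can be made of order $\{(\log(1/\delta)+\log\log n)/n\}^{1/2}$, and no procedure can remove the iterated logarithm (Farrell, 1964; Duchi and Haque, 2024).

However, heavy-tailed data may have a bounded central moment only of some order $p\in(1,2)$. For a fixed sample size, this case is well understood. The minimax radius has order $\{\log(1/\delta)/n\}^{1-1/p}$ (Bubeck et al., 2013; Devroye et al., 2016). Lee et al. (2020) and Bhatt et al. (2022a) obtained an explicit leading constant by extending the estimator of Catoni (2012), and van Parys and Zwart (2026) recently proved that this constant is sharp.

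The sequential problem has remained unresolved. Bhatt et al. (2022b) asked how fast a confidence sequence can shrink for i.i.d. data with a bounded $p$-th moment. They and Wang and Ramdas (2023) reached the fixed-sample rate up to logarithmic factors in $n$. Whitehouse et al. (2024) reduced the loss to an iterated logarithm, which is also what the doubling argument of Duchi and Haque (2024) gives. The sample mean avoids this loss, by the maximal inequality behind the Marcinkiewicz–Zygmund strong law, but its radius is polynomial in $1/\delta$. To our knowledge, no lower bound beyond the fixed-sample one was available for $p<2$. Thus the price of anytime validity was unknown even in order of magnitude.

In this paper, we show that for i.i.d. data there is no price to first order. A Catoni estimator, recomputed on a geometric grid with the same confidence parameter at every grid point, attains the sharp fixed-sample radius at all times. If the observations are only independent, the iterated logarithm is necessary, and we find its exact constant. We then treat general moment conditions and prove matching upper and lower bounds of the following form: the error probability $\delta$ can be spent afresh each time the worst-case truncated variance doubles. Finally, we apply these results to best-arm identification.

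The reason behind the upper bounds is that a distribution is hard at sample size $n$ only if it places much of its $p$-th moment near the corresponding truncation level. One distribution cannot do this at many levels. This summability is classical in the theory of the strong law (Baum and Katz, 1965). Our main step is to make it multiply the sharp exponential bound, which we do by replacing Markov's inequality in Catoni's argument with an entropy inequality.

Section 2 states the models, and Section 3 defines the estimators. Section 4 gives the upper and lower bounds. Section 5 treats best-arm identification, and Section 6 concludes. All proofs are in the Appendix.

## 2 The model setup

Throughout, $p\in(1,2)$, $q=p/(p-1)$, and
$$
\kappa_p=p^{1/2}(2-p)^{1/p-1/2}.
$$
Unless stated otherwise, $C$ depends only on $p$ and can change from line to line. We observe real random variables $X_1,X_2,\ldots$ with unknown mean $\mu$. The moment bound is known, and we normalize it to one.

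**Assumption 1.** The $X_k$ are i.i.d. with $\mathrm E X_1=\mu$ and $\mathrm E|X_1-\mu|^p\le1$.

**Assumption 2.** For some filtration $(\mathcal F_k)$ to which $(X_k)$ is adapted, $\mathrm E(X_k\mid\mathcal F_{k-1})=\mu$ and $\mathrm E(|X_k-\mu|^p\mid\mathcal F_{k-1})\le1$ a.s. for all $k$.

**Assumption 3.** The $X_k$ are i.i.d. with $\mathrm EX_1=\mu$ and $\mathrm E\,\Phi(|X_1-\mu|)\le1$. Here $\Phi$ is a given continuous function on $[0,\infty)$ such that

(a) $\Phi(0)=0$ and $\Phi(1)=1$;

(b) $\Phi(x)/x$ is non-decreasing and tends to infinity;

(c) $\Phi(x)/x^2$ is non-increasing.

**Remark 1.** Assumption 2 is the setting of Wang and Ramdas (2023) and Whitehouse et al. (2024). Assumption 3 contains Assumption 1, the variance bound $\Phi(x)=x^2$, and boundary cases such as $\Phi(x)=x^2/(1+\log^+x)$.

**Definition 1.** A deterministic sequence of radii $r_n\in(0,\infty]$ is *$\delta$-attainable* in a model if there are estimators $\hat\mu_n=\hat\mu_n(X_1,\ldots,X_n)$ such that, for every law in the model,
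$$
\Pr\{|\hat\mu_n-\mu|\le r_n\text{ for all }n\ge1\}\ge1-\delta .
$$

Our benchmark is the fixed-sample minimax radius $r_n^*(\delta)$. It is the infimum of those $r$ for which some estimator satisfies $\Pr\{|\hat\mu_n-\mu|\le r\}\ge1-\delta$ at the single sample size $n$, for every law obeying Assumption 1.

## 3 Anytime-valid robust mean estimators

We first define the influence function. Let
$$
c_p=(p-1)^{p-1}p^{-p/2}(2-p)^{1-p/2},\qquad g(x)=1-x+c_px^p\quad(x\ge0).
$$
The function $g$ is minimized at $x_*=(pc_p)^{-1/(p-1)}$, and $g_*=g(x_*)$ lies in $(0,1)$ by Lemma 1 in the Appendix. Put
$$
\psi(x)=-\operatorname{sign}(x)\log g(|x|\wedge x_*).
$$
This bounded form of the influence functions of Catoni (2012) and Minsker (2018) appears in Shin et al. (2021). The constant $c_p$ is that of Lee et al. (2020) and Bhatt et al. (2022a).

For $L\ge2$ and $n>\kappa_p^qL$, let
$$
u_n=\kappa_p\left(\frac Ln\right)^{1/q}<1,\qquad \theta_n=\left\{\frac{L}{(p-1)c_pn}\right\}^{1/p},\tag{3.1}
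$$
and let $\tilde\mu_{n,L}$ be the smallest root $x$ of
$$
\sum_{k=1}^n\psi\{(1-u_n)\theta_n(X_k-x)\}=0.\tag{3.2}
$$
The left side is continuous and non-increasing in $x$ and takes both signs, so this root exists.

Given $\delta\in(0,1)$, we choose
$$
\eta=\frac1{\log(e/\delta)},\qquad A_p=\frac{16}{(p-1)(2-p)c_pg_*^6},\qquad L=\log\frac{A_p}{\eta\delta}.\tag{3.3}
$$
Since $A_p\ge16$, we have $L\ge2$. Let $n_0$ be the smallest integer exceeding $\kappa_p^qL$, and let $n_{j+1}=\lceil(1+\eta)n_j\rceil$. We define
$$
\hat\mu_n=\tilde\mu_{n_j,L}\qquad\text{for }n_j\le n<n_{j+1},\tag{3.4}
$$
and refer to it as the geometrically refreshed Catoni (GRC) estimator. In contrast to the usual stitching constructions, $L$ does not increase with $j$.

For Assumption 3, we use the median-of-means (Nemirovsky and Yudin, 1983). For integers $j\ge0$, define
$$
M_j=\min\{x\ge1:\Phi(x)/x=2^j\},\qquad N_j=\Phi(M_j),\qquad V_j=\frac{M_j^2}{N_j}=4^{-j}N_j.\tag{3.5}
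$$
These are the truncation level, the sample size and the worst-case truncated variance associated with accuracy $2^{-j}$. By Assumption 3(c), $1=V_0\le V_1\le\cdots$, and hence $N_{j+1}\ge4N_j$. For $\ell\ge1$, let $\hat m_j(\ell)$ be a median of the averages of $2\lceil\ell\rceil$ consecutive groups of $\lceil N_j\rceil$ observations. It uses at most $8\ell N_j$ observations.

## 4 Theoretical properties of the estimators

### 4.1 The $p$-th moment class

Our first theorem shows that the radius of the GRC estimator has no iterated logarithm in $n$.

**Theorem 1.** (Upper bound) *Under Assumption 1, let $\delta\in(0,1)$ and*
$$
v_n=\kappa_p\left\{\frac{\log(1/\delta)+\log\log(e/\delta)+2\log A_p+2}{n}\right\}^{1/q}.
$$
*Then the GRC estimator satisfies*
$$
\Pr\left\{|\hat\mu_n-\mu|\le\frac{v_n}{1-v_n}\ \text{ for all }n\text{ with }v_n<1\right\}\ge1-\delta.\tag{4.1}
$$

The constant $\kappa_p$ is sharp already at one sample size, as van Parys and Zwart (2026) showed. We need this fact uniformly in $n$, so we include a short proof of the following version.

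**Theorem 2.** (Lower bound) *For each $\gamma\in(0,1)$, there is $C_{p,\gamma}$ such that, whenever $\log(1/\delta)\ge C_{p,\gamma}$ and $n\ge C_{p,\gamma}\log(1/\delta)$,*
$$
r_n^*(\delta)\ge(1-\gamma)^2\kappa_p\{\log(1/\delta)/n\}^{1/q}.
$$

Theorems 1 and 2 imply that, for any $\varepsilon>0$, there is $C_{p,\varepsilon}$ such that
$$
\sup_{n\ge C_{p,\varepsilon}\log(1/\delta)}\ \frac{v_n/(1-v_n)}{r_n^*(\delta)}\le1+\varepsilon
\qquad\text{for all sufficiently small }\delta.\tag{4.2}
$$
That is, over an infinite range of sample sizes, one confidence sequence is almost as short as the best interval designed for each size separately. With an iterated logarithm in the radius, the supremum in (4.2) would be infinite.

It is natural to ask whether the same holds under Assumption 2. The next theorem shows that it does not.

**Theorem 3.** (Upper and lower bounds) *Fix $\delta\in(0,1)$.*

*(a) Under Assumption 2, there are $\delta$-attainable radii with $r_n\sim\kappa_p(\log\log n/n)^{1/q}$.*

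*(b) Suppose that $(r_n)$ is $\delta$-attainable in the model of independent $X_k$ with common mean $\mu$ and $\sup_k\mathrm E|X_k-\mu|^p\le1$. Then*
$$
\limsup_{n\to\infty}\ r_n\left(\frac n{\log\log n}\right)^{1/q}\ge\kappa_p .
$$

**Remark 2.** Part (a) is a routine union bound, and part (b) is the new statement. At a fixed sample size, Assumptions 1 and 2 lead to the same sharp constant. Sequentially, they do not even lead to the same rate. In particular, no argument that uses only the conditional moment bound can prove Theorem 1.

### 4.2 General moment classes

To describe all attainable radii, we group the accuracy levels into blocks on which $V_j$ is constant up to a factor of two:
$$
B_m=\{j\ge0:2^m\le V_j<2^{m+1}\},\qquad m=0,1,\ldots.
$$
For a sequence $\boldsymbol\ell=(\ell_j)_{j\ge0}$ in $(0,\infty]$, put
$$
I(\boldsymbol\ell)=\sup_{m\ge0}\sum_{j\in B_m}e^{-\ell_j}.\tag{4.3}
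$$

**Theorem 4.** (Upper bound) *Under Assumption 3, suppose that $I(\boldsymbol\ell)\le\delta\le1/8$. Then*
$$
\Pr\{|\hat m_j(\ell_j)-\mu|\le175\cdot2^{-j}\text{ for all }j\text{ with }\ell_j<\infty\}\ge1-\delta.
$$
*Consequently, there are $\delta$-attainable radii with $r_n\le175\cdot2^{-j}$ for all $j$ and all $n\ge8\ell_jN_j$.*

**Theorem 5.** (Lower bound) *Let $\delta\le1/8$, and let $(r_n)$ be $\delta$-attainable under Assumption 3. Define $T_j=\inf\{n:r_n<2^{-j}/16\}$ and $\ell_j=4T_j/N_j$. Then $I(\boldsymbol\ell)\le\delta$.*

Theorems 4 and 5 match up to numerical constants in the accuracy and the sample size, and these constants do not depend on $\Phi$. A union bound would require $\sum_je^{-\ell_j}\le\delta$. The correct condition asks for this only within each block.

Taking a single finite $\ell_j$, or a single finite radius, shows that $N_j\log(1/\delta)$ is the fixed-sample cost of accuracy of order $2^{-j}$. We can therefore say exactly when anytime validity costs only a constant factor.

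**Proposition 1.** *Fix $\Phi$ as in Assumption 3 and $\delta\le1/8$. The following are equivalent:*

*(a) for some $C_0<\infty$, there are $\delta$-attainable radii with $r_n\le C_02^{-j}$ for all $j$ and all $n\ge C_0N_j$;*

*(b) $\sup_m|B_m|<\infty$.*

**Remark 3.** For $\Phi(x)=x^2$ there is a single block, and (4.3) gives the usual iterated logarithm. For $\Phi(x)=x^p$ we have $N_j=2^{jq}$ and $V_j=2^{j(q-2)}$, so
$$
|B_m|\le b_p:=\left\lceil\frac{p-1}{2-p}\right\rceil.\tag{4.4}
$$
Thus the constant choice $\ell_j=\log(b_p/\delta)$ is allowed, and its cost diverges as $p\uparrow2$. For $\Phi(x)=x^2/(1+\log^+x)$, $V_j$ is of order $j+1$ and the block sizes are unbounded. Hence allowing infinite variance does not by itself remove the cost.

**Remark 4.** Theorem 4 extends to a separable Hilbert space under $\mathrm E\,\Phi(\|X_1-\mu\|)\le1$, with $525$ in place of $175$. Lemma 3 below holds there with the same proof. One replaces the median by the group average around which the smallest ball contains more than half of the group averages. If more than half lie within $r$ of $\mu$, this point lies within $3r$ of $\mu$ (Hsu and Sabato, 2016).

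## 5 Application to best-arm identification

Consider $K\ge2$ independent arms, each satisfying Assumption 1. For the analysis only, label them so that $\mu_1>\mu_2\ge\cdots\ge\mu_K$. Let
$$
\Delta_i=\mu_1-\mu_i,\qquad H=\sum_{i=2}^K\max(1,\Delta_i^{-q}).
$$
An algorithm samples arms adaptively, stops after $\tau$ samples in total, and returns an arm. It is *$\delta$-correct* if, on every such instance, it stops a.s. and returns the best arm with probability at least $1-\delta$.

For heavy-tailed arms, the finite-confidence bounds of Yu et al. (2018) lose a logarithmic factor in $K$, and Agrawal et al. (2020) obtained optimality in the limit $\delta\to0$. For Gaussian arms, the optimal cost contains a gap-entropy term, and a single algorithm pays a further iterated logarithm (Aronow et al., 2026; Yao et al., 2026). We show that neither term arises for $p<2$.

We use a dyadic version of the lil'UCB algorithm of Jamieson et al. (2014). Set
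$$
D=175b_p,\qquad\Gamma=2\cdot8^q,\qquad\ell=\lceil2q+2\log(8/\delta)\rceil,
$$
and let $\hat m_{i,j}$ be the estimator $\hat m_j(\ell)$ for $\Phi(x)=x^p$, computed from fresh samples of arm $i$. The procedure $\mathcal A(\delta)$ starts every arm at level $j_i=0$ and repeats two steps.

1. If $N_{j_i}\ge\Gamma\sum_{h\ne i}N_{j_h}$ for some $i$, stop and return $i$.
2. Otherwise, increase by one the level of an arm that maximizes $U_i=\hat m_{i,j_i}+2D\,2^{-j_i}$.

To control the expected cost, we use the parallel simulation device of Chen and Li (2015). We run independent copies $\mathcal A(2^{-k}\delta)$, $k\ge1$. The $t$-th sample goes to copy $k$ when $2^{k-1}$ is the largest power of two dividing $t$. We return the answer of the first copy that stops.

**Theorem 6.** *Let $\delta\le1/8$.*

*(a) The algorithm above is $\delta$-correct, and $\mathrm E\tau\le CH\log(1/\delta)$ on every instance.*

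*(b) Consider any instance in which each arm has central $p$-th moment at most $2^{-p}$ and $\max_i\Delta_i\le1/16$. On this instance, every $\delta$-correct algorithm has $\mathrm E\tau\ge\frac14\,8^{-q}H\log(1/\delta)$.*

Part (b) follows from a standard contamination argument, as in Agrawal et al. (2020). Together, the two parts show that one algorithm is optimal on each of these instances, up to a factor that is free of $K$, $\delta$ and the gaps.

## 6 Conclusion

We determined the price of anytime validity for estimating a mean with a bounded $p$-th moment, $1<p<2$. For i.i.d. data it vanishes to first order as $\delta\to0$. For independent or martingale data it is an iterated logarithm with constant $\kappa_p$. For general moment classes, the attainable radii are described by the blockwise test (4.3).

We did not optimize $A_p$, so we do not claim a numerical improvement over stitched bounds at moderate $n$ and $\delta$. The exact i.i.d. constant at a fixed $\delta$ remains unknown. It would also be useful to know which dependent stationary sequences behave as in Theorem 1.

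## A Appendix

We write $Y_k=X_k-\mu$ and $Y=Y_1$.

### A.1 Proof of Theorem 1

**Lemma 1.** *We have $0<g_*<1$. The function $\psi$ is odd, continuous and non-decreasing, and for all real $x,y$,*
$$
g_*\le e^{\psi(x)}\le1+x+c_p|x|^p,\qquad|e^{\psi(x)}-e^{\psi(y)}|\le g_*^{-2}(|x-y|\wedge1).
$$

**Proof of Lemma 1.** Let $w=2(p-1)/p\in(0,1)$. For $x>0$, the weighted arithmetic–geometric mean inequality gives
$$
2c_px^{p-2}+c_p^2x^{2p-2}\ge\left(\frac{2c_p}w\right)^w\left(\frac{c_p^2}{1-w}\right)^{1-w}=1.
$$
Multiplying by $x^2$ shows that $g(x)(1+x+c_px^p)\ge1$. Hence $g>0$. Also $-1\le g'<0$ on $[0,x_*)$, so $g_*<1$ and $\psi$ is non-decreasing.

For $x\ge0$, we have $e^{\psi(x)}=1/g(x\wedge x_*)\le1+x+c_px^p$. For $x<0$, we have $e^{\psi(x)}=g(|x|\wedge x_*)\le g(|x|)$, which is the same bound. Finally, $e^\psi$ takes values in $[g_*,1/g_*]$, and its derivative lies in $[0,g_*^{-2}]$. ∎

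The next proposition improves Catoni's bound by a factor that depends on the distribution.

**Proposition 2.** *Let $L\ge2$ and $n>\kappa_p^qL$, and let $E_n=\{|\tilde\mu_{n,L}-\mu|>u_n/(1-u_n)\}$.*

*(a) Under Assumption 2, $\Pr(E_n)\le2e^{-L}$.*

*(b) Under Assumption 1,*
$$
\Pr(E_n)\le\frac{4e^{-L}}{(p-1)c_pg_*^6}\ \theta_n^{-p}\,\mathrm E(\theta_n^2Y^2\wedge1).
$$

**Proof of Proposition 2.** Drop the subscript $n$ from $u_n$ and $\theta_n$, and put
$$
r=\frac u{1-u},\qquad\lambda=(1-u)\theta,\qquad W_k=\psi\{\lambda(Y_k-r)\},\qquad S=\sum_{k=1}^nW_k.
$$
By monotonicity, $\tilde\mu_{n,L}>\mu+r$ implies $S\ge0$. Since $\psi$ is odd, $\tilde\mu_{n,L}<\mu-r$ implies the same inequality with $-Y_k$ in place of $Y_k$. It therefore suffices to bound $\Pr(S\ge0)$ by half of each claimed bound.

From (3.1), $\theta u=qL/n$ and $c_p\theta^p=(q-1)L/n$. Lemma 1 and Minkowski's inequality give
$$
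\mathrm E(e^{W_k}\mid\mathcal F_{k-1})\le1-\lambda r+c_p\lambda^p(1+r)^p=1-\theta u+c_p\theta^p=1-\frac Ln.\tag{A.1}
$$
Thus $\mathrm Ee^S\le e^{-L}$, and (a) follows from Markov's inequality.

For (b), let $\omega_k=e^{W_k}/\mathrm Ee^{W_1}$ and $\Pi=\prod_{k\le n}\omega_k$. The $\omega_k$ are i.i.d. with mean one. By (A.1), $S\ge0$ implies $\Pi\ge e^L$.

The function $\varphi(x)=x\log x-x+1$ is nonnegative and increases on $[1,\infty)$. Since $L\ge2$, we have $\varphi(e^L)\ge Le^L/2$. By independence and $\log x\le x-1$,
$$
\mathrm E\varphi(\Pi)=n\,\mathrm E(\omega_1\log\omega_1)\le n\operatorname{Var}(\omega_1).
$$
By Lemma 1 and $\lambda\le\theta$,
$$
\operatorname{Var}(\omega_1)\le g_*^{-2}\,\mathrm E\left(e^{\psi(\lambda Y-\lambda r)}-e^{\psi(-\lambda r)}\right)^2\le g_*^{-6}\,\mathrm E(\theta^2Y^2\wedge1).
$$
Markov's inequality for $\varphi(\Pi)$ now yields
$$
\Pr(S\ge0)\le\frac{2n}{L}\,e^{-L}g_*^{-6}\,\mathrm E(\theta^2Y^2\wedge1).
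$$
Substituting $n/L=\theta^{-p}/\{(p-1)c_p\}$ proves (b). ∎

**Proof of Theorem 1.** On the grid, $\theta_{n_{j+1}}\le(1+\eta)^{-1/p}\theta_{n_j}$. For $\beta\in(0,1]$, concavity in $\beta$ gives $1-(1+\eta)^{-\beta}\ge\beta\eta/(1+\eta)\ge\beta\eta/2$. For $y\ne0$, we split the indices according to whether $\theta_{n_j}|y|\le1$ and sum two geometric series:
$$
\begin{aligned}
\sum_j\theta_{n_j}^{-p}(\theta_{n_j}^2y^2\wedge1)
&=|y|^p\sum_j\min\{(\theta_{n_j}|y|)^{2-p},(\theta_{n_j}|y|)^{-p}\}\\
&\le|y|^p\,\frac2\eta\left(\frac p{2-p}+1\right)=\frac{4|y|^p}{(2-p)\eta}.
\end{aligned}
$$
The law of $Y$ is the same for every $j$. Taking expectations and using Proposition 2(b) and (3.3), we obtain
$$
\sum_j\Pr(E_{n_j})\le\frac{A_p}\eta e^{-L}=\delta .
$$

It remains to compare the radii. We have $\eta L\le\log A_p+2$, so $v_n\ge\kappa_p\{(1+\eta)L/n\}^{1/q}$. If $v_n<1$, then $n\ge n_0$, and $n_j\le n<n_{j+1}$ for some $j$. For this $j$, we have $n<(1+\eta)n_j$ and hence $u_{n_j}\le v_n$. This proves (4.1). ∎

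### A.2 Proof of Theorem 2

For $s\in(0,1/2]$ and $|z|\le1$, let $\nu(s,z)$ be the law with mass $1-s$ at $0$ and masses $s(1\pm z)/2$ at $\pm1$. Its mean is $sz$. Put $\vartheta=\{p(2-p)\}^{1/2}\in(0,1)$, so that $\kappa_p=\vartheta(2-p)^{-1/q}$.

**Lemma 2.** *For any test between $\nu(s,\vartheta)$ and $\nu(s,-\vartheta)$ based on at most $n$ i.i.d. observations, the sum of the two error probabilities is at least*
$$
\exp\left\{-\frac{(2-p)ns}{1-s}-C\sqrt{ns}\right\}.
$$

**Proof of Lemma 2.** Write $\nu_\pm$ for the two mass functions. Since $1-\vartheta^2=(p-1)^2$, their affinity is $\rho=\sum\sqrt{\nu_+\nu_-}=1-(2-p)s$. The law $Q=\sqrt{\nu_+\nu_-}/\rho$ is symmetric and has variance $s(p-1)/\rho\le s$. The log-likelihood ratio of $\xi_1,\ldots,\xi_n$ is $w\sum_k\xi_k$, where $w=\log\{(1+\vartheta)/(1-\vartheta)\}$. The sum of the errors is at least
$$
\sum\min(\nu_+^{\otimes n},\nu_-^{\otimes n})=\rho^n\,\mathrm E_Q\exp\Big(-\frac w2\Big|\sum_k\xi_k\Big|\Big)\ge\rho^n\exp\Big(-\frac w2\sqrt{ns}\Big),
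$$
by the Jensen and Cauchy–Schwarz inequalities. Finally, $\log\rho\ge-(2-p)s/(1-s)$. ∎

**Proof of Theorem 2.** Let
$$
s=\frac{(1-\gamma)\log(1/\delta)}{(2-p)n},\qquad h=(1-\gamma)s^{-1/p},\qquad
a=\vartheta sh=(1-\gamma)^{1+1/q}\kappa_p\left\{\frac{\log(1/\delta)}n\right\}^{1/q}.
$$
Consider $X=h\xi$ with $\xi\sim\nu(s,\pm\vartheta)$. The two means are $\pm a$, and the central $L_p$ norms are at most $1-\gamma+a$.

For large $C_{p,\gamma}$, we have $a\le\gamma$ and $s\le\gamma/2$. Thus both laws satisfy Assumption 1, and the bound in Lemma 2 is at least
$$
\exp\{-(1-\gamma/2)\log(1/\delta)-C\sqrt{\log(1/\delta)}\}>2\delta .
$$
The sign of an estimator with radius $r<a$ would be a test with total error at most $2\delta$. Hence $r_n^*(\delta)\ge a$. ∎

### A.3 Proof of Theorem 3

**Proof of (a).** Let $n_j=\lceil\exp(j/\log j)\rceil$ and $L_j=\log\{2j(\log j)^2/\delta\}$. Take $j_0\ge4$ so large that $n_j$ is increasing and $n_j>\kappa_p^qL_j$ for $j\ge j_0$. Use $\tilde\mu_{n_j,L_j}$ and its radius for $n_j\le n<n_{j+1}$. By Proposition 2(a), the error probability is at most $\delta\sum_{j\ge4}1/\{j(\log j)^2\}\le\delta$. The claim follows from $n_{j+1}/n_j\to1$ and $L_j\sim\log\log n_j$.

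**Proof of (b).** Following Duchi and Haque (2024), we encode an infinite sequence of signs in the mean. Fix $\gamma\in(0,1)$, and define
$$
t_j=\lceil(j!)^{2q}\rceil,\qquad s_j=\frac{(1-\gamma)\log j}{(2-p)t_j},\qquad h_j=(1-\gamma)s_j^{-1/p},\qquad a_j=\vartheta s_jh_j .
$$
Since $\log\log t_j\sim\log j$, we have
$$
a_j\sim(1-\gamma)^{1+1/q}\kappa_p\left(\frac{\log\log t_j}{t_j}\right)^{1/q},\qquad\sum_{i>j}a_i=O(j^{-2})\,a_j .
$$
Suppose that the upper limit in (b) is less than $(1-\gamma)^{1+1/q}\kappa_p$. Then, for a sufficiently large $j_0$,
$$
r_{t_j}<a_j-\sum_{i>j}a_i\qquad\text{for all }j\ge j_0.\tag{A.2}
$$
We enlarge $j_0$ below as needed.

Let $\sigma_j$, $j\ge j_0$, be independent uniform signs, and put
$$
\mu=\sum_{j\ge j_0}\sigma_ja_j,\qquad\beta_j=\sum_{j_0\le i<j}\sigma_ia_i,\qquad z_j=\vartheta\,\frac{\mu-\beta_j}{a_j}.
$$
Then $z_j=\vartheta\sigma_j+O(j^{-2})$ uniformly in the signs, so $|z_j|\le1$. Epoch $j_0$ consists of the times $k\le t_{j_0}$, and epoch $j>j_0$ consists of $t_{j-1}<k\le t_j$. Given the signs, generate independent observations
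$$
X_k=\beta_j+h_j\xi_k,\qquad\xi_k\sim\nu(s_j,z_j),\qquad k\text{ in epoch }j.
$$
Each $X_k$ has mean $\mu$ and central $L_p$ norm at most $1-\gamma+|\mu-\beta_j|\le1$. Thus every sign sequence gives a law in the model. By (A.2), the event
$$
G=\{\operatorname{sign}(\hat\mu_{t_j}-\beta_j)=\sigma_j\text{ for all }j\ge j_0\}
$$
has probability at least $1-\delta$.

Now modify the construction by drawing $\xi_k$ from $\nu(s_j,\vartheta\sigma_j)$. The two joint laws of the signs and the $\xi_k$ differ in total variation by at most
$$
\sum_{j\ge j_0}t_js_j\,O(j^{-2})=O\Big(\sum_{j\ge j_0}\frac{\log j}{j^2}\Big)<1-\delta .
$$
Hence $G$ has positive probability under the modified law.

Under that law, however, the pairs consisting of $\sigma_j$ and the $\xi_k$ of epoch $j$ are independent over $j$. Given the earlier pairs, $\operatorname{sign}(\hat\mu_{t_j}-\beta_j)$ is a test for $\sigma_j$ based on at most $t_j$ draws from $\nu(s_j,\vartheta\sigma_j)$. By Lemma 2, its conditional error probability is at least
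$$
\frac12\exp\left\{-\frac{(1-\gamma)\log j}{1-s_j}-C\sqrt{\log j}\right\}\ge\frac1j .
$$
Therefore $G$ has probability at most $\prod_{j\ge j_0}(1-1/j)=0$, a contradiction. Letting $\gamma\downarrow0$ proves (b). ∎

### A.4 Proof of Theorem 4

**Lemma 3.** *Under Assumption 3, let $\bar Y_j$ be the average of $\lceil N_j\rceil$ independent copies of $Y$. For $a\ge1$, let $\pi_j(a)=\Pr\{|\bar Y_j|>(a+1)2^{-j}\}$. Then, with the supremum over an empty block taken to be zero,*
$$
\sum_{m\ge0}\ \sup_{j\in B_m}\pi_j(a)\le\frac{16}a .
$$

**Proof of Lemma 3.** Let $Y'=Y\mathbf 1(|Y|\le aM_j)$. Since $\mathrm EY=0$, Assumption 3(b) gives
$$
|\mathrm EY'|\le\mathrm E\{|Y|\mathbf 1(|Y|>M_j)\}\le M_j/\Phi(M_j)=2^{-j}.
$$
Put $Z=|Y|/a$. By a union bound, Chebyshev's inequality and $M_j=2^{-j}N_j$,
$$
\pi_j(a)\le\lceil N_j\rceil\Pr(Z>M_j)+\frac{\mathrm E(Y')^2}{N_ja^24^{-j}}\le2N_j\,\mathrm E\left(\frac{Z^2}{M_j^2}\wedge1\right).\tag{A.3}
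$$

Let $V(z)=z^2/\Phi(z)$ for $z>0$. This function is non-decreasing, $V(z)/z$ is non-increasing, and $V(M_j)=V_j$. If $z\le M_j$, then $N_jz^2/M_j^2=\Phi(z)V(z)/V_j$. If $z>M_j$, then $N_j\le\Phi(z)M_j/z\le\Phi(z)V_j/V(z)$. Thus, for $j\in B_m$,
$$
N_j\left(\frac{z^2}{M_j^2}\wedge1\right)\le\Phi(z)\min\left\{\frac{V(z)}{V_j},\frac{V_j}{V(z)}\right\}\le2\Phi(z)\min\left\{\frac{V(z)}{2^m},\frac{2^m}{V(z)}\right\}.
$$
The last minimum sums to at most $4$ over $m$. By (A.3), the sum in the lemma is at most $16\,\mathrm E\Phi(Z)$. Assumption 3(b) gives $\Phi(Z)\le\Phi(|Y|)/a$, which finishes the proof. ∎

If $|\hat m_j(\ell)-\mu|>(a+1)2^{-j}$, then at least $\lceil\ell\rceil$ of the $2\lceil\ell\rceil$ group averages have such an error. Hence
$$
\Pr\{|\hat m_j(\ell)-\mu|>(a+1)2^{-j}\}\le\{4\pi_j(a)\}^{\lceil\ell\rceil}.\tag{A.4}
$$

**Proof of Theorem 4.** Take $a=174>64e$ and $w_m=4e\sup_{j\in B_m}\pi_j(a)$. By Lemma 3, $\sum_mw_m\le1$. Since $I(\boldsymbol\ell)\le1/8$, every $\ell_j$ exceeds one. By (A.4), the total error probability is at most
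$$
\sum_m\ \sum_{j\in B_m,\ \ell_j<\infty}(w_m/e)^{\lceil\ell_j\rceil}\le\sum_mw_m\sum_{j\in B_m}e^{-\ell_j}\le\delta .
$$
For the second claim, report at time $n$ the estimator $\hat m_j(\ell_j)$ with the largest $j$ such that $8\ell_jN_j\le n$. If there is no such $j$, set $r_n=\infty$. ∎

### A.5 Proofs of Theorem 5 and Proposition 1

**Proof of Theorem 5.** We apply, within one block, the change-of-measure method used for Gaussian sequential tests by Farrell (1964) and Chen and Li (2015).

Fix a nonempty block $B_m$ with smallest element $i$, and put $s=1/(8N_i)$. Let $P$ be the i.i.d. law with $X=M_i\xi$ and $\xi\sim\nu(s,0)$. For $j\in B_m$, define $P_j$ in the same way with $\xi\sim\nu(s,2^{i-j})$. The mean is $0$ under $P$ and $2^{-j}/8$ under $P_j$. All these laws satisfy Assumption 3, because
$$
\mathrm E\,\Phi(|X-\mu|)\le\Phi(1/8)+s\,\Phi(2M_i)\le\tfrac18+\tfrac12 .
$$
For one observation, the Kullback–Leibler divergence $\mathrm{KL}(P_j\|P)$ is bounded by the $\chi^2$ divergence, which equals
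$$
s\,4^{i-j}=\frac{V_j}{8V_iN_j}\le\frac1{4N_j}.\tag{A.5}
$$

Let $\tau=\inf\{n:|\hat\mu_n|>r_n\}$, so that $P(\tau<\infty)\le\delta$. Indices with $T_j=\infty$ contribute nothing to (4.3), and we omit them. For the others, let
$$
x_j=T_j/N_j,\qquad F_j=\{N_j/2<\tau\le T_j\}.
$$
Under $P_j$, coverage at time $T_j$ forces $\tau\le T_j$. Pinsker's inequality and (A.5) give $P_j(\tau\le N_j/2)\le\delta+1/4$. Hence $P_j(F_j)\ge3/4-2\delta\ge1/2$.

The event $F_j$ depends on the first $T_j$ observations. The data-processing inequality and (A.5) therefore give
$$
\frac{x_j}4\ge P_j(F_j)\log\frac1{P(F_j)}-\log2,\qquad\text{so that}\qquad P(F_j)\ge\tfrac14e^{-x_j/2}.\tag{A.6}
$$

The events $F_j$ may overlap. Suppose that $\tau=t<\infty$, and let $J$ be the largest index with $N_J<2t$. If $F_j$ occurs, then $j\le J$ and $x_j\ge t/N_j>4^{J-j}/2$, where we used $N_{j+1}\ge4N_j$. Consequently,
$$
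\sum_{j\in B_m}e^{-7x_j/2}\mathbf 1(F_j)\le\mathbf 1(\tau<\infty)\sum_{h\ge0}e^{-(7/4)4^h}\le\tfrac14\mathbf 1(\tau<\infty).
$$
Taking expectations under $P$ and using (A.6), we obtain $\sum_{j\in B_m}e^{-4x_j}\le P(\tau<\infty)\le\delta$. ∎

**Proof of Proposition 1.** If $b=\sup_m|B_m|$ is finite, apply Theorem 4 with $\ell_j=\log(b/\delta)$.

Conversely, assume (a), and choose an integer $h\ge0$ with $C_02^{-h}<1/16$. Then $T_j\le\lceil C_0N_{j+h}\rceil$. If $j$ and $j+h$ lie in the same block, then $N_{j+h}\le2\cdot4^hN_j$, and so $4T_j/N_j\le C_1:=8\cdot4^hC_0+4$. Each block is an interval of integers, so Theorem 5 gives $(|B_m|-h)e^{-C_1}\le\delta$ for every $m$. ∎

### A.6 Proof of Theorem 6

**Proof of (a).** We first study a single copy $\mathcal A(\delta)$. Generate all its estimators $\hat m_{i,j}$ in advance, and let
$$
Z_i=\sup_{j\ge0}2^j|\hat m_{i,j}-\mu_i|.
$$
These variables are independent. By Lemma 3 and (4.4), $\sum_j\pi_j(a)\le16b_p/a$ for each arm. For $x\ge1$, take $a=Dx-1\ge174b_px$ in (A.4). This gives
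$$
\Pr(Z_i>Dx)\le\Big\{4\sum_j\pi_j(a)\Big\}^\ell\le(ex)^{-\ell}.\tag{A.7}
$$
Call arm $i$ *good* if $Z_i\le D$. Each arm fails to be good with probability at most $e^{-\ell}\le\delta^2/64$.

*Correctness.* Let $G_i$ be the number of good arms among $1,\ldots,i-1$. The probability that $G_i<(i-1)/2$ for some $i\ge2$ is at most
$$
\sum_{s\ge1}2^s(\delta^2/64)^{s/2}\le\delta/2 .
$$
Suppose that this does not happen and that the copy returns $i\ge2$, with final levels $j_1,\ldots,j_K$. Since $\Gamma>1$, we have $j_i\ge1$. When arm $i$ was last raised, its index was maximal. Levels only increase, so for each good $h<i$,
$$
\mu_h+D2^{-j_h}\le\mu_i+(Z_i+2D)2^{-(j_i-1)}.
$$
As $\mu_h\ge\mu_i$ and $N_j=2^{jq}$, this implies $N_{j_h}\ge N_{j_i}(4+2Z_i/D)^{-q}$. The stopping rule then gives
$$
(4+2Z_i/D)^q\ge\Gamma G_i\ge8^q(i-1),
$$
and hence $Z_i>D(i-1)^{1/q}$. By (A.7) and $\ell\ge2q$, this occurs for some $i\ge2$ with probability at most $e^{-\ell}\sum_{s\ge1}s^{-2}\le\delta/2$. Thus the copy returns a wrong arm with probability at most $\delta$.

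*Cost.* Suppose that arm $1$ is good. Then $U_1\ge\mu_1$ at all times. An arm $i\ge2$ can be raised from level $j$ only if $(Z_i+2D)2^{-j}\ge\Delta_i$. Therefore, throughout the run,
$$
N_{j_i}\le R_i:=\max\left[1,\{2(Z_i+2D)/\Delta_i\}^q\right].
$$
The stopping rule is checked before every raise, so $N_{j_1}\le2^q\Gamma\sum_{i\ge2}R_i$. Bringing an arm to level $j$ takes at most $4\ell\sum_{h\le j}N_h\le6\ell N_j$ samples. Thus the copy stops within
$$
R=6\ell(1+2^q\Gamma)\sum_{i\ge2}R_i
$$
samples. By (A.7) and $\ell\ge2q$, we have $\mathrm EZ_i^q\le2D^q$. Hence $\mathrm ER\le CH\log(1/\delta)$.

*Combining the copies.* The error probability is at most $\sum_k2^{-k}\delta=\delta$. Let $R^{(k)}$ be the variable $R$ of copy $k$, so that $\mathrm ER^{(k)}\le CHk\log(1/\delta)$. Almost surely, there is a first copy $k$ in which arm $1$ is good. This copy receives its $s$-th sample by time $2^ks$, so $\tau\le2^kR^{(k)}$. By independence of the copies,
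$$
\mathrm E\tau\le\sum_{k\ge1}64^{-(k-1)}2^k\,\mathrm ER^{(k)}\le CH\log(1/\delta).
$$

**Proof of (b).** Fix $i\ge2$, and let $s=(8\Delta_i)^q\le1/4$ and $h=2\Delta_i/s$, so that $s^{1/p}h=1/4$. Form a second instance in which each draw from arm $i$ is independently replaced by $\mu_i+h$ with probability $s$. The new mean is $\mu_i+2\Delta_i$, and the new central $L_p$ norm is at most $1/2+1/4+2\Delta_i<1$. The second instance is therefore admissible, and its unique best arm is $i$.

Let $P$ and $P'$ denote the laws of the two experiments. Let $F$ be the event that arm $1$ is returned, and let $\tau_i$ be the number of draws from arm $i$. Keeping only the runs in which no replacement occurs, and then applying Jensen's inequality, we obtain
$$
\delta\ge P'(F)\ge\mathrm E_P\{(1-s)^{\tau_i}\mathbf 1(F)\}\ge P(F)\exp\{-2s\,\mathrm E_P\tau_i/P(F)\}.
$$
Since $P(F)\ge7/8$ and $\delta\le1/8$, it follows that $\mathrm E_P\tau_i\ge\log(1/\delta)/(4s)$. Summing over $i\ge2$ completes the proof. ∎
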